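\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\TV}{\mathrm{TV}}
\numberwithin{equation}{section}
\title{An elementary proof of optimal mixing for\protect\\random-to-random shuffling on linear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random-to-random shuffle of Ayyer, Schilling, and Thi\'ery is a Markov chain for sampling the linear extensions of an $n$-element poset. Wang recently used optimal transport to show that its half-step contracts relative entropy by a factor $1-1/n$, so that the shuffle mixes in $O(n\log n+n\log(1/\varepsilon))$ steps. We give an elementary proof with the same constants. We slice the order polytope into finitely many cells of prescribed volumes. The coordinate widths of a cell have product at least its volume, while the widths met along a promotion scan have sum at most one. One application of Jensen's inequality turns these two facts into a version of Han's inequality for linear extensions. This implies the contraction, and also Wang's spectral-gap bound $(n+1)/n^2$.
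\end{abstract}

\section{Introduction}

The classical Markov chains on the linear extensions of an $n$-element poset transpose one adjacent pair at a time. They mix in $O(n^3\log n)$ steps, by results of Bubley and Dyer \cite{BD99} and Wilson \cite{Wil04}. Ayyer, Schilling, and Thi\'ery proposed a chain that performs a whole run of such transpositions in each step, and predicted that $O(n\log n)$ steps suffice \cite{AST17}. Wang has now proved this by optimal transport \cite{Wan26}. We give a short proof whose main tools are the intermediate value theorem and Jensen's inequality.

Fix a poset $P$ with $n\ge2$ elements. Its linear extensions are written as words $x=x_1\cdots x_n$. They form a set $\cL(P)$ of size $N$, with uniform law $\pi$. The involution $\tau_i$ of $\cL(P)$ transposes the letters in positions $i$ and $i+1$ if they are incomparable, and does nothing if they are comparable. With maps composed from right to left, the \emph{random-to-random shuffle} $M$ draws a uniform pair $(i,j)\in\{1,\ldots,n\}^2$ and applies
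\begin{equation}\label{eq:update}
 \tau_{j-1}\cdots\tau_{i+1}\tau_i\ \text{ if }i<j,\qquad
 \tau_j\tau_{j+1}\cdots\tau_{i-1}\ \text{ if }i>j,\qquad
 \text{the identity if }i=j.
\end{equation}
The \emph{half-step} $K$ draws a uniform $j\in\{1,\ldots,n\}$ and applies the bijection
\[
 U_j=\tau_1\tau_2\cdots\tau_{j-1},
\]
where $U_1$ is the identity.

We write $H$ for Shannon entropy, with natural logarithms. The relative entropy of a law $\mu$ on $\cL(P)$ is then $D(\mu\Vert\pi)=\log N-H(\mu)$. The mixing time $t_{\mathrm{mix}}(\varepsilon)$ is the first $t$ at which $\|M^t(x,\cdot)-\pi\|_{\TV}\le\varepsilon$ for all $x$.

\begin{theorem}[Wang \cite{Wan26}]\label{thm:main}
Every probability measure $\mu$ on $\cL(P)$ satisfies
\begin{equation}\label{eq:half}
 D(\mu K\Vert\pi)\le\left(1-\frac1n\right)D(\mu\Vert\pi)
\end{equation}
and
\begin{equation}\label{eq:full}
 D(\mu M^t\Vert\pi)\le\left(1-\frac1n\right)^tD(\mu\Vert\pi),\qquad t=0,1,2,\ldots.
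\end{equation}
For $N\ge2$ and $0<\varepsilon\le1/4$,
\begin{equation}\label{eq:mix}
 t_{\mathrm{mix}}(\varepsilon)
 \le\left\lceil\frac{\log\bigl(\log N/(2\varepsilon^2)\bigr)}{-\log(1-1/n)}\right\rceil
 =O\bigl(n\log n+n\log(1/\varepsilon)\bigr),
\end{equation}
with an absolute implied constant.
\end{theorem}

The order $n\log n$ is attained by the antichain, where $M$ is the ordinary random-to-random card shuffle \cite{BN19}.

We deduce Theorem~\ref{thm:main} from an inequality for random variables with finitely many values. Fix an integer $m\ge n$, and let $\cS_k$ be the set of strictly increasing $k$-tuples in $\{1,\ldots,m\}$. For $s\in\cS_n$, let $s_{-j}\in\cS_{n-1}$ be $s$ with its $j$th entry deleted.

\begin{theorem}\label{thm:han}
Let $(X,S)$ have any law on $\cL(P)\times\cS_n$, and let $J$ be uniform on $\{1,\ldots,n\}$ and independent of $(X,S)$. Then
\begin{equation}\label{eq:han}
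 H(U_JX,S_{-J})\ge\left(1-\frac1n\right)H(X,S)+\log n+\frac1n\log\frac N{n!}.
\end{equation}
\end{theorem}

The pair $(X,S)$ encodes the vector $V$ with $V_{X_i}=S_i$. On an antichain, $(U_JX,S_{-J})$ records a uniform element $a\in P$ and the vector $V_{-a}$ of the other coordinates. In that case \eqref{eq:han} is Han's inequality $\sum_aH(V_{-a})\ge(n-1)H(V)$ \cite{Han78}. On any poset, \eqref{eq:half} follows by taking $S$ uniform and independent of $X$ and letting $m\to\infty$.

The number $N/n!$ in \eqref{eq:han} is the volume of the order polytope
\[
 \cO(P)=\{p\in[0,1]^P:p_a\le p_b\text{ for all }a\le_P b\}.
\]
Indeed, $\cO(P)$ is the union of the $N$ simplices $\{0\le p_{x_1}\le\cdots\le p_{x_n}\le1\}$, which have disjoint interiors and volume $1/n!$ \cite{Sta86}. To prove Theorem~\ref{thm:han}, we cut this polytope into slabs along the first coordinate, cut each slab along the second, and so on. Each value of $(X,S)$ receives a cell whose volume is proportional to its probability. The inequality then follows from two bounds on the widths of these cells.

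The closest earlier work is Wang's proof, the only one we know, and we keep its plan. Wang follows a scan along a reflected path in $\cO(P)$ and bounds the diagonal Hessian of a transport potential along that path by telescoping. This is then compared with the Hessian determinant. Our Lemmas~\ref{lem:path} and~\ref{lem:width} are finite counterparts of those paths and of that telescoping sum. The chain of labels visited by a scan goes back to Sch\"utzenberger's promotion; see \cite{Sta09}.

The new step is to replace the Hessian entries by widths of cells. This removes Brenier's theorem \cite{Bre91}, McCann's change-of-variables theorem \cite{McC97}, and Alexandrov's theorem on second derivatives. It also removes the extension and mollification of the potential, the analysis of its singular Hessian, and the integrability and truncation arguments. In their place we use Lemma~\ref{lem:slice} and the fact that a set lies in its bounding box. The law of $(X,S)$ may have zeros.

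The slicing itself is classical. It is the Knothe--Rosenblatt rearrangement \cite{Kno57,Ros52} when one of the two measures is discrete, and it resembles the cuts in Hadwiger and Ohmann's proof of the Brunn--Minkowski inequality \cite{HO56}. Klartag gives a transport argument on the cube in which either Knothe's map or Brenier's can be used \cite{Kla14}. Ascolani, Lavenant, and Zanella use Knothe's map to prove entropy contraction for Gibbs samplers \cite{ALZ24}.

The applications in \cite{Wan26} to promotion, sampling, counting, and continuous time are deduced from Theorem~\ref{thm:main}, and we do not repeat them. The spectral bound there comes from a continuous entropy factorization, which we bypass. Theorem~\ref{thm:han} gives this bound as well.

\begin{corollary}[Wang \cite{Wan26}]\label{cor:gap}
For $N\ge2$, the spectral gap of $M$ is at least $(n+1)/n^2$.
\end{corollary}

Section~\ref{sec:paths} describes the lattice paths, and Section~\ref{sec:slicing} constructs the cells and proves Theorem~\ref{thm:han}. Section~\ref{sec:shuffle} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:gap} proves Corollary~\ref{cor:gap}.

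\section{Deletion fibers and lattice paths}\label{sec:paths}

Let $\Lambda=\{0,1,\ldots,m+1\}^P$. Given $x\in\cL(P)$ and integers $0\le s_1\le\cdots\le s_n\le m+1$, let $v(x,s)\in\Lambda$ be the point whose coordinate $x_i$ equals $s_i$ for every $i$. When $s\in\cS_n$, sorting the coordinates of $v(x,s)$ recovers both $x$ and $s$.

Fix $y\in\cL(P)$ and $q\in\cS_{n-1}$, and consider the fiber
\[
 \Phi(y,q)=\bigl\{(x,s,j)\in\cL(P)\times\cS_n\times\{1,\ldots,n\}:U_jx=y,\ s_{-j}=q\bigr\}.
\]
Set $q_0=0$ and $q_n=m+1$. For $1\le j\le n$ and integers $u$ with $q_{j-1}\le u\le q_j$, define
\[
 x^j=U_j^{-1}y,\qquad
 s^{j,u}=(q_1,\ldots,q_{j-1},u,q_j,\ldots,q_{n-1}),\qquad
 \gamma_j(u)=v(x^j,s^{j,u}).
\]
Then
\begin{equation}\label{eq:fiber}
 \Phi(y,q)=\bigl\{(x^j,s^{j,u},j):1\le j\le n,\ q_{j-1}<u<q_j\bigr\}.
\end{equation}
Let $z_j$ be the $j$th letter of $x^j$. Coordinate $z_j$ of $\gamma_j(u)$ equals $u$, and the other coordinates do not depend on $u$. Thus $\gamma_j$ is a lattice segment in direction $z_j$. These segments join into one path, whose direction weakly increases in $P$.

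\begin{lemma}\label{lem:path}
For $1\le j<n$, we have $\gamma_j(q_j)=\gamma_{j+1}(q_j)$ and $z_j\le_P z_{j+1}$.
\end{lemma}

\begin{proof}
The tuples $s^{j,q_j}$ and $s^{j+1,q_j}$ coincide, and their entries in positions $j$ and $j+1$ are equal. The words $x^j$ and $x^{j+1}=\tau_jx^j$ differ at most by a transposition of these two positions. This gives the first assertion. If $\tau_j$ transposes the two letters, then $z_{j+1}=z_j$. Otherwise $z_j$ and $z_{j+1}$ are comparable and occur in this order in $x^j$, so $z_j<_P z_{j+1}$.
\end{proof}

\section{Slicing and the entropy inequality}\label{sec:slicing}

We attach a cell of $\cO(P)$ to each point of $\Lambda$, so that the cells along any lattice line appear in order. Cells of volume zero are allowed, but they must be nonempty.

\begin{lemma}\label{lem:slice}
Let $\alpha:\Lambda\to[0,\infty)$ have sum $\vol\cO(P)$. There are nonempty compact convex sets $C(v)\subseteq\cO(P)$, $v\in\Lambda$, with $\vol C(v)=\alpha(v)$ and the following property. If $v$ and $v'$ differ only in coordinate $a$, and $v_a<v'_a$, then
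\begin{equation}\label{eq:order}
 p_a\le p'_a\qquad\text{for all }p\in C(v),\ p'\in C(v').
\end{equation}
\end{lemma}

\begin{proof}
Let $B\subseteq\cO(P)$ be nonempty, compact, and convex. Its projection on axis $a$ is an interval $I$, on which $c\mapsto\vol\{p\in B:p_a\le c\}$ grows continuously from $0$ to $\vol B$. By the intermediate value theorem, we can choose $c_0\le\cdots\le c_{m+2}$ in $I$ so that the slabs
\[
 \{p\in B:c_i\le p_a\le c_{i+1}\},\qquad 0\le i\le m+1,
\]
have any prescribed nonnegative volumes with sum $\vol B$. This includes the case $\vol B=0$. Each slab is compact and convex, and it is nonempty because $c_i\in I$.

Number the elements of $P$ as $1,\ldots,n$ in any way, and start from $C(\varnothing)=\cO(P)$. For $a=1,\ldots,n$ in turn, cut each set $C(v_1,\ldots,v_{a-1})$ along axis $a$ into slabs $C(v_1,\ldots,v_{a-1},i)$. Give the $i$th slab the total $\alpha$-weight of the lattice points that begin with $(v_1,\ldots,v_{a-1},i)$ as its volume. After the last round, $\vol C(v)=\alpha(v)$. For $v$ and $v'$ as in the statement, $C(v)$ and $C(v')$ lie in the slabs numbered $v_a$ and $v'_a$ of the same set $C(v_1,\ldots,v_{a-1})$. This gives \eqref{eq:order}.
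\end{proof}

Given such cells, let $w(x,s,j)$ be the width of $C(v(x,s))$ in direction $x_j$, that is, the length of its projection on that axis. A cell lies in the product of its projections, so
\begin{equation}\label{eq:box}
 \prod_{j=1}^nw(x,s,j)\ge\vol C(v(x,s)).
\end{equation}
The order constraints give a bound in the other direction; see Figure~\ref{fig:cells}.

\begin{lemma}\label{lem:width}
For every $y\in\cL(P)$ and $q\in\cS_{n-1}$,
\[
 \sum_{(x,s,j)\in\Phi(y,q)}w(x,s,j)\le1.
\]
\end{lemma}

\begin{proof}
Choose points $p^0\in C(\gamma_1(q_0))$ and $p^j\in C(\gamma_j(q_j))$ for $1\le j\le n$. By Lemma~\ref{lem:path}, the points $p^{j-1}$ and $p^j$ lie in the first and last cells of the segment $\gamma_j$. Project the cells of this segment on axis $z_j$. By \eqref{eq:order}, each projection ends no later than the next one begins. The intermediate cells therefore satisfy
\[
 \sum_{q_{j-1}<u<q_j}w(x^j,s^{j,u},j)\le p^j_{z_j}-p^{j-1}_{z_j}.
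\]
Summing over $j$ and using \eqref{eq:fiber}, we bound the sum in the lemma by
\[
 p^n_{z_n}-p^0_{z_1}+\sum_{j=1}^{n-1}\bigl(p^j_{z_j}-p^j_{z_{j+1}}\bigr).
\]
All the points $p^j$ belong to $\cO(P)$. Hence the first difference is at most one, and the others are at most zero because $z_j\le_P z_{j+1}$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
 \foreach \i in {0,...,4}{\foreach \j in {0,...,4}{\fill[black!35] (\i,\j) circle (1pt);}}
 \draw[very thick,->] (0,2)--(2,2)--(2,4);
 \foreach \i/\j in {1/2,1/3,2/3}{\fill (\i,\j) circle (2.6pt);}
 \node[below] at (1,1.95) {$(1,2)$};
 \node[above] at (1,3.05) {$(1,3)$};
 \node[above right] at (2,3) {$(2,3)$};
 \node[below right] at (2,2) {$(2,2)$};
 \begin{scope}[xshift=6.5cm]
  \draw (0,0)--(0,4)--(4,4)--cycle;
  \draw (0,2.42)--(1.69,2.42);
  \draw (1.69,1.69)--(1.69,4);
  \fill (1.69,1.69) circle (2pt);
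  \node at (0.75,1.85) {$C(1,2)$};
  \node at (0.85,3.2) {$C(1,3)$};
  \node at (2.5,3.55) {$C(2,3)$};
  \node[right] at (1.8,1.5) {$C(2,2)=\{(c,c)\}$};
 \end{scope}
\end{tikzpicture}
\caption{The chain $a<_P b$ with $m=3$ and equal weights on $(1,2)$, $(1,3)$, and $(2,3)$. Left: the lattice path for $q=(2)$. Right: the cells in $\cO(P)$. The horizontal width of $C(1,2)$ is $c$ and the vertical width of $C(2,3)$ is $1-c$, so the widths along the path sum to one.}
\label{fig:cells}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:han}]
Let $\lambda$ be the law of $(X,S)$, and let $\nu$ be the law of $(Y,Q)=(U_JX,S_{-J})$. Apply Lemma~\ref{lem:slice} with
\[
 \alpha(v(x,s))=\lambda(x,s)\frac N{n!}\qquad\text{for }(x,s)\in\cL(P)\times\cS_n,
\]
and with $\alpha=0$ at all other lattice points. Put $W=w(X,S,J)$. By \eqref{eq:box}, $W>0$ with probability one, and averaging over $J$ gives
\begin{equation}\label{eq:lower}
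 \E\log W\ge\frac1n\,\E\log\left(\lambda(X,S)\frac N{n!}\right)
 =-\frac1nH(X,S)+\frac1n\log\frac N{n!}.
\end{equation}
Each triple $(x,s,j)$ has probability $\lambda(x,s)/n$. Grouping the triples by fibers and applying Lemma~\ref{lem:width}, we get
\[
 \E\left[W\,\frac{\nu(Y,Q)}{\lambda(X,S)}\right]
 \le\frac1n\sum_{y,q}\nu(y,q)\sum_{(x,s,j)\in\Phi(y,q)}w(x,s,j)\le\frac1n.
\]
Jensen's inequality for the logarithm now yields
\begin{equation}\label{eq:upper}
 \E\log W-H(Y,Q)+H(X,S)\le-\log n.
\end{equation}
Substituting \eqref{eq:lower} into \eqref{eq:upper} proves \eqref{eq:han}.
\end{proof}

\section{Contraction for the shuffle}\label{sec:shuffle}

The passage from \eqref{eq:half} to the mixing time is the same as in \cite{Wan26} and uses two textbook facts \cite{CT06}. The data-processing inequality says that $D(\mu A\Vert\pi)\le D(\mu\Vert\pi)$ for every Markov kernel $A$ with $\pi A=\pi$. Pinsker's inequality says that $2\|\mu-\pi\|_{\TV}^2\le D(\mu\Vert\pi)$.

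\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ have law $\mu$, and let $S$ be uniform on $\cS_n$ and independent of $X$. Then $H(X,S)=H(\mu)+\log\binom mn$. Put $(Y,Q)=(U_JX,S_{-J})$ as before. Since
\[
 n\binom mn=(m-n+1)\binom m{n-1}
 \qquad\text{and}\qquad
 n!\binom mn\le m^n,
\]
Theorem~\ref{thm:han} rearranges to give
\begin{equation}\label{eq:retained}
 \log N+\log\binom m{n-1}-H(Y,Q)
 \le\left(1-\frac1n\right)D(\mu\Vert\pi)+\log\frac m{m-n+1}.
\end{equation}
The word $Y$ has law $\mu K$, and $Q$ takes $\binom m{n-1}$ values. Thus $H(Y,Q)\le H(\mu K)+\log\binom m{n-1}$, and the left side of \eqref{eq:retained} is at least $D(\mu K\Vert\pi)$. Letting $m\to\infty$ proves \eqref{eq:half}.

Let $K^*$ be the kernel that applies $U_j^{-1}$ for a uniform $j$. As an average of bijections, it preserves $\pi$. In the product
\[
 U_j^{-1}U_i=(\tau_{j-1}\cdots\tau_1)(\tau_1\cdots\tau_{i-1}),
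\]
the middle factors cancel and leave the map in \eqref{eq:update}. Hence $M=KK^*$. Data processing gives $D(\mu M\Vert\pi)\le D(\mu K\Vert\pi)$, so \eqref{eq:full} follows from \eqref{eq:half} by induction on $t$.

A point mass has relative entropy $\log N$. By \eqref{eq:full} and Pinsker's inequality,
\[
 2\|M^t(x,\cdot)-\pi\|_{\TV}^2\le\left(1-\frac1n\right)^t\log N
 \qquad\text{for all }x\in\cL(P).
\]
The right side is at most $2\varepsilon^2$ when $t$ is the integer in \eqref{eq:mix}. The asymptotic form follows from $\log N\le n\log n$ and $-\log(1-1/n)\ge1/n$.
\end{proof}

\section{The spectral gap}\label{sec:gap}

Keeping $Q$ in \eqref{eq:retained} gives Wang's spacing inequality, which we linearize as in \cite{Wan26}. Norms and inner products are those of $L^2(\pi)$, and $\Ent(f)=\pi(f\log f)$ for a density $f$ with respect to $\pi$.

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
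Take $\mu=f\pi$ in \eqref{eq:retained}. The tuple $Q$ is uniform on $\cS_{n-1}$. Given $Q$, the index $J$ equals $j$ with probability $G_j=(Q_j-Q_{j-1}-1)/(m-n+1)$, where $Q_0=0$ and $Q_n=m+1$. So $Y$ has conditional density $\sum_jG_j\,f\circ U_j^{-1}$, and the left side of \eqref{eq:retained} is $\E\Ent(\sum_jG_j\,f\circ U_j^{-1})$.

The vector $G$ is uniform among the probability vectors whose entries are multiples of $1/(m-n+1)$. As $m\to\infty$, it converges in law to a uniform point $\Theta$ of the probability simplex. By continuity,
\[
 \E\Ent\Bigl(\sum_j\Theta_j\,f\circ U_j^{-1}\Bigr)\le\left(1-\frac1n\right)\Ent(f).
\]
Put $f=1+\delta g$ with $\pi(g)=0$, and expand both sides using $\Ent(1+\delta b)=\delta^2\|b\|^2/2+O(|\delta|^3)$. This holds uniformly over centered functions $b$ with $\max|b|\le\max|g|$. Since $\E\Theta_j\Theta_k=(1+\mathbf1_{j=k})/(n(n+1))$, the terms of order $\delta^2$ give
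\[
 \frac{\|g\|^2+n\|K^*g\|^2}{n+1}
 =\E\Bigl\|\sum_j\Theta_j\,g\circ U_j^{-1}\Bigr\|^2
 \le\left(1-\frac1n\right)\|g\|^2.
\]
Finally, $K^*$ is the adjoint of $K$. Hence $M$ is self-adjoint, and every centered $g$ satisfies
\[
 \langle g,Mg\rangle=\|K^*g\|^2\le\left(1-\frac{n+1}{n^2}\right)\|g\|^2.\qedhere
\]
\end{proof}

\paragraph{AI disclosure.}
The argument and the text of this paper were produced by Claude, an AI system made by Anthropic.

\begin{thebibliography}{McC97}
\small
\setlength{\itemsep}{3pt}

\bibitem[ALZ24]{ALZ24}
Filippo Ascolani, Hugo Lavenant, and Giacomo Zanella.
\newblock Entropy contraction of the Gibbs sampler under log-concavity.
\newblock Preprint (2024), \href{https://arxiv.org/abs/2410.00858}{arXiv:2410.00858}.

\bibitem[AST17]{AST17}
Arvind Ayyer, Anne Schilling, and Nicolas M. Thi\'ery.
\newblock Spectral gap for random-to-random shuffling on linear extensions.
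\newblock \emph{Experimental Mathematics} 26 (2017), no.~1, 22--30.

\bibitem[BD99]{BD99}
Russ Bubley and Martin Dyer.
\newblock Faster random generation of linear extensions.
\newblock \emph{Discrete Mathematics} 201 (1999), no.~1--3, 81--88.

\bibitem[BN19]{BN19}
Megan Bernstein and Evita Nestoridi.
\newblock Cutoff for random to random card shuffle.
\newblock \emph{The Annals of Probability} 47 (2019), no.~5, 3303--3320.

\bibitem[Bre91]{Bre91}
Yann Brenier.
\newblock Polar factorization and monotone rearrangement of vector-valued functions.
\newblock \emph{Communications on Pure and Applied Mathematics} 44 (1991), no.~4, 375--417.

\bibitem[CT06]{CT06}
Thomas M. Cover and Joy A. Thomas.
\newblock \emph{Elements of Information Theory}, second edition.
\newblock Wiley, 2006.

\bibitem[Han78]{Han78}
Te Sun Han.
\newblock Nonnegative entropy measures of multivariate symmetric correlations.
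\newblock \emph{Information and Control} 36 (1978), no.~2, 133--156.

\bibitem[HO56]{HO56}
H. Hadwiger and D. Ohmann.
\newblock Brunn-Minkowskischer Satz und Isoperimetrie.
\newblock \emph{Mathematische Zeitschrift} 66 (1956), 1--8.

\bibitem[Kla14]{Kla14}
Bo'az Klartag.
\newblock Concentration of measures supported on the cube.
\newblock \emph{Israel Journal of Mathematics} 203 (2014), 59--80.
\newblock \href{https://arxiv.org/abs/1208.1125}{arXiv:1208.1125}.

\bibitem[Kno57]{Kno57}
Herbert Knothe.
\newblock Contributions to the theory of convex bodies.
\newblock \emph{Michigan Mathematical Journal} 4 (1957), 39--52.

\bibitem[McC97]{McC97}
Robert J. McCann.
\newblock A convexity principle for interacting gases.
\newblock \emph{Advances in Mathematics} 128 (1997), no.~1, 153--179.

\bibitem[Ros52]{Ros52}
Murray Rosenblatt.
\newblock Remarks on a multivariate transformation.
\newblock \emph{The Annals of Mathematical Statistics} 23 (1952), no.~3, 470--472.

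\bibitem[Sta86]{Sta86}
Richard P. Stanley.
\newblock Two poset polytopes.
\newblock \emph{Discrete \& Computational Geometry} 1 (1986), 9--23.

\bibitem[Sta09]{Sta09}
Richard P. Stanley.
\newblock Promotion and evacuation.
\newblock \emph{Electronic Journal of Combinatorics} 16 (2009), no.~2, Paper R9.

\bibitem[Wan26]{Wan26}
Haoran Wang.
\newblock Optimal mixing of random-to-random shuffling on linear extensions.
\newblock Preprint (2026), \href{https://arxiv.org/abs/2611.19829}{arXiv:2611.19829}.

\bibitem[Wil04]{Wil04}
David B. Wilson.
\newblock Mixing times of lozenge tiling and card shuffling Markov chains.
\newblock \emph{The Annals of Applied Probability} 14 (2004), no.~1, 274--325.

\end{thebibliography}
\end{document}
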